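\documentclass[11pt,a4paper,notitlepage]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathrm{E}\,}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\Cov}{\mathrm{Cov}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Nonparametric Volatility Density Estimation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Van Es, Spreij and Van Zanten on the
bias and variance of a deconvolution kernel estimator of a stationary
volatility density. One elementary inequality controls both the
discretization error and the drift.

The theorem was stated for every drift with bounded second moment, but proved
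for zero drift only. We prove the bias expansion as stated. We prove the
variance bound for zero drift and for sufficiently mixing drifts. For arbitrary
drifts we show that this bound is false, and that it becomes true when a
polynomially small term is added.
\end{abstract}

\section{Introduction}

Consider an asset whose log price $S$ is an It\^o process,
\begin{equation}\label{eq:model}
dS_t=b_t\,dt+\sigma_t\,dW_t,\qquad S_0=0.
\end{equation}
Here $W$ is a Brownian motion, $b$ and $\sigma$ are progressively measurable,
and the paths of $b$ and $\sigma^2$ are locally integrable. The volatility
$\sigma$ is positive, strictly stationary and independent of $W$. The problem is
to recover the density $f$ of $\log\sigma_t^2$ from the prices
$S_\Delta,\ldots,S_{n\Delta}$, where $\Delta\to0$ and $n\Delta\to\infty$.

Van Es, Spreij and Van Zanten (2003), cited below as ESZ, introduced a
deconvolution kernel estimator of $f$. Their Theorem 3.1 expands its bias and
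bounds its variance. The proof freezes the volatility at the start of each
sampling interval. The resulting error passes through a kernel of exponential
size, and its control requires a tail estimate for that kernel, asymptotics of
the gamma and digamma functions, and a separate covariance calculation. There
are nine lemmas in all. Van Es and Spreij (2011) extend the same argument to
multivariate densities, and we know of no other proof.

We do not freeze the volatility. In the absence of drift, a normalized price
increment is exactly a standard normal variable times the square root of the
average of $\sigma^2$ over the interval. This fact is well known, see
Genon-Catalot et al.\ (2000), and it occurs in ESZ within the proof of their
Lemma 4.4. Comte and Genon-Catalot (2006), Van Zanten and Zareba (2008) and
Brenner Miguel (2022) take it as their starting point. These papers bound the
integrated risk of other estimators in driftless models. The second keeps
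$\Delta$ fixed. The other two pass from the average to $\sigma_0^2$ by assuming
a moment bound on the difference of their logarithms, which is not among the
hypotheses of ESZ. We make this passage with a two-line inequality,
Lemma~\ref{lem:pert}, which also disposes of the drift. The tail estimate, the
special function asymptotics and the covariance calculation for the
discretization error are then no longer needed.

One part of the theorem needs a correction. ESZ state it for all drifts with
$\sup_t\E b_t^2<\infty$, prove it for $b=0$, and assert that the general case
follows. For the bias this is true, and we prove it. For the variance it is
false, as Proposition~\ref{prop:counter} shows. We obtain their variance bound,
under their hypotheses, when $b=0$. We also prove it for mixing drifts, and
with an extra term for all drifts. Their conclusion about the mean squared
error is unaffected.

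Section~\ref{sec:constr} recalls the estimator and Section~\ref{sec:results}
states the results. In Section~\ref{sec:proof} the theorem is derived from three
lemmas. Section~\ref{sec:tech} contains their proofs, followed by the
counterexample.

\section{Construction of the estimator}\label{sec:constr}

For $j=1,\ldots,n$ put $I_j=[(j-1)\Delta,j\Delta]$ and
\[
X_j=\frac{S_{j\Delta}-S_{(j-1)\Delta}}{\sqrt\Delta},\qquad
M_j=\frac1{\sqrt\Delta}\int_{I_j}\sigma_t\,dW_t,\qquad
V_j=\frac1\Delta\int_{I_j}\sigma_t^2\,dt .
\]
The $X_j$ are observed, and $X_j=M_j$ if $b=0$. Conditionally on $\sigma$, the
$M_j$ are Wiener integrals over non-overlapping intervals, so they are
independent with laws $N(0,V_j)$. Thus
\begin{equation}\label{eq:exact}
M_j=\sqrt{V_j}\,Z_j,
\end{equation}
where the $Z_j$ are i.i.d.\ standard normal and independent of $\sigma$. It
follows that $\log M_j^2$ equals $\log V_j$ plus the independent noise
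$\log Z_j^2$, whose characteristic function is
\begin{equation}\label{eq:phik}
\phi_k(t)=\E|Z_1|^{2it}=\pi^{-1/2}\,2^{it}\,\Gamma(\tfrac12+it).
\end{equation}
This noise is removed with the help of a kernel of the following kind.

\medskip
\noindent{\bf Condition W.} The function $w$ is real and even, with
$\int w(u)\,du=1$ and $\int(1+u^2)|w(u)|\,du<\infty$. Its Fourier transform
$\phi_w(s)=\int e^{isu}w(u)\,du$ has support $[-1,1]$, and
$\phi_w(1-t)=At^\rho+o(t^\rho)$ as $t\downarrow0$, for some $A$ and some
$\rho>0$.
\medskip

\noindent The exponent $\rho$ is called $\alpha$ in ESZ. We work with the
continuous version of $w$, given by Fourier inversion. For a bandwidth $h>0$ the
estimator of ESZ is
\begin{equation}\label{eq:est}
f_{nh}(x)=\frac1{nh}\sum_{j=1}^n v_h\Big(\frac{x-\log X_j^2}{h}\Big),\qquad
v_h(u)=\frac1{2\pi}\int_{-1}^1\frac{\phi_w(s)}{\phi_k(s/h)}\,e^{-isu}\,ds .
\end{equation}
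It is real because $\phi_k(-t)=\overline{\phi_k(t)}$. A summand with $X_j=0$ is
given its limiting value $0$.

\section{Results}\label{sec:results}

Let $(\cF_s^t)_{0\le s\le t\le\infty}$ be a family of completed
$\sigma$-algebras that increases with the interval $[s,t]$. Its strong mixing
coefficient is the nonincreasing function
\[
t\mapsto\sup\big\{|P(A\cap B)-P(A)P(B)|:\ s\ge0,\ A\in\cF_0^s,\
B\in\cF_{s+t}^\infty\big\}.
\]
We denote it by $\alpha$ when $\cF_s^t$ is generated by $\sigma_u$,
$s\le u\le t$. We denote it by $\alpha_*$ when $\cF_s^t$ is generated by the
increments within $[s,t]$ of the two processes $\int_0^\cdot b_u\,du$ and
$\int_0^\cdot\sigma_u\,dW_u$. The hypotheses of ESZ on the volatility are
collected in one condition.

\medskip
\noindent{\bf Condition $\sigma$.}
\begin{enumerate}
\item $\int_0^\infty\alpha(t)^q\,dt<\infty$ for some $q\in(0,1)$.
\item $\E|\sigma_t^2-\sigma_0^2|=O(t^{1/2})$ as $t\downarrow0$.
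\item The density $f$ of $\log\sigma_0^2$ has a bounded and continuous second
derivative, and the density of $\sigma_0^2$ is bounded near zero.
\end{enumerate}

\begin{thm}\label{thm:main}
Suppose that Conditions W and $\sigma$ hold and that
$\beta=\sup_t\E b_t^2$ is finite. Let $\Delta=n^{-\delta}$ and
$h=\gamma\pi/\log n$, with $0<\delta<1$ and $\gamma>4/\delta$. Fix
$x\in\mathbb R$.
\begin{enumerate}
\item[(i)] For every such drift,
\begin{equation}\label{eq:bias}
\E f_{nh}(x)-f(x)=\tfrac12h^2f''(x)\int u^2w(u)\,du+o(h^2).
\end{equation}
\item[(ii)] If $b=0$, or if $\int_0^\infty\alpha_*(t)^{1/4}\,dt<\infty$, then
\begin{equation}\label{eq:var}
\Var f_{nh}(x)=O\Big(\frac1n\,h^{2\rho}e^{\pi/h}\Big)
+O\Big(\frac1{nh^{1+q}\Delta}\Big).
\end{equation}
\item[(iii)] For every such drift, \eqref{eq:var} holds with an additional term
$O(r_n)$, where
\begin{equation}\label{eq:rn}
r_n=(\beta\Delta)^{1/3}h^{2\rho-2}e^{\pi/h}
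=\beta^{1/3}h^{2\rho-2}n^{1/\gamma-\delta/3}=o(n^{-\delta/12}).
\end{equation}
\end{enumerate}
\end{thm}

Some additional term in (iii) is unavoidable.

\begin{prop}\label{prop:counter}
There exist a volatility satisfying Condition $\sigma$ for every $q\in(0,1)$, a
drift with $\E b_t^2=\frac12$, and a point $x$, such that
\[
\liminf_{n\to\infty}\,n^{2\delta}\,\Var f_{nh}(x)>0
\]
for all $w$, $\delta$ and $\gamma$ allowed in Theorem~\ref{thm:main}. In this
model \eqref{eq:var} fails whenever $\delta<\frac13$.
\end{prop}

We add two comments before turning to the proofs.

\begin{rem}\label{rem:orders}
Since $e^{\pi/h}=n^{1/\gamma}$, the right-hand side of \eqref{eq:var} has order
$n^{\delta-1}(\log n)^{1+q}$. It absorbs $r_n$ if $4\delta/3>1+1/\gamma$, so in
that range \eqref{eq:var} does hold for every drift with $\beta<\infty$. In all
cases the variance is polynomially small, and the mean squared error is
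$O((\log n)^{-4})$.
\end{rem}

\begin{rem}
Suppose that $b_t=\mu(t,\sigma_t)$ for a measurable function $\mu$. Then
$\alpha_*\le4\alpha$. Indeed, the events $A$ and $B$ in the definition of
$\alpha_*(t)$ are independent given $\sigma$, so
\[
P(A\cap B)-P(A)P(B)=\Cov\big(P(A|\sigma),P(B|\sigma)\big).
\]
The two conditional probabilities depend on $\sigma$ only through its
restrictions to $[0,s]$ and $[s+t,\infty)$ respectively, and inequality
\eqref{eq:ibr} below applies. Hence (ii) covers such drifts when
$\int_0^\infty\alpha(t)^{1/4}dt<\infty$, in particular when the volatility mixes
exponentially fast. We do not determine the exact class of drifts for which
\eqref{eq:var} holds.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $n$ so large that $h\le1$. Put $G(0)=g(0)=0$ and, for $y\ne0$,
\[
G(y)=\frac1h\,v_h\Big(\frac{x-\log y^2}{h}\Big),\qquad
g(y)=\frac1h\,w\Big(\frac{x-\log|y|}{h}\Big).
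\]
We use three lemmas, proved in Section~\ref{sec:tech}. The first lists the
properties of these two functions.

\begin{lem}\label{lem:kernel}
If $Z$ is standard normal and $v>0$, then $\E G(\sqrt v\,Z)=g(v)$. Moreover,
there are numbers $L_G=O(h^\rho e^{\pi/(2h)})$ and $L_g=O(1/h)$ such that, for
$F\in\{G,g\}$, $y\ne0$ and all $y'$,
\begin{equation}\label{eq:lip}
|F(y)|\le L_F,\qquad
|F(y')-F(y)|\le\frac{4L_F}{h}\min\Big(1,\frac{|y'-y|}{|y|}\Big).
\end{equation}
\end{lem}

The second shows that a small change of argument is harmless, provided that the
argument is seldom close to zero.

\begin{lem}\label{lem:pert}
Let $U$ and $U'$ be random variables, with $P(|U|\le\eps)\le c\eps$ for all
$\eps>0$. Then, for $F\in\{G,g\}$ and $p\ge1$,
\[
\E|F(U')-F(U)|^p\le(c+1)\Big(\frac{4L_F}{h}\Big)^p
\big(\E|U'-U|^p\big)^{1/(p+1)} .
\]
\end{lem}

The third is a standard variance estimate, cf.\ Masry (1983).

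\begin{lem}\label{lem:mix}
Let a family $(\cF_s^t)$ have mixing coefficient $\tilde\alpha$, and let
$0<\theta<1$. If $\xi_j$ is $\cF_{(j-1)\Delta}^{j\Delta}$-measurable, with
$|\xi_j|\le a$ and $\E\xi_j^2\le m$ for all $j$, then
\[
\Var\Big(\frac1n\sum_{j=1}^n\xi_j\Big)\le\frac{a^{2\theta}m^{1-\theta}}{n}
\Big(3+\frac8\Delta\int_0^\infty\tilde\alpha(t)^\theta\,dt\Big).
\]
\end{lem}

Now write $f_{nh}(x)=T_1+T_2+T_3$, where
\[
T_1=\frac1n\sum_{j=1}^n g(V_j),\quad
T_2=\frac1n\sum_{j=1}^n\big(G(M_j)-g(V_j)\big),\quad
T_3=\frac1n\sum_{j=1}^n\big(G(X_j)-G(M_j)\big).
\]

\noindent{\bf The volatility term.} Condition $\sigma$ gives
$\E|V_1-\sigma_0^2|=O(\Delta^{1/2})$, and a constant $c$ with
$P(\sigma_0^2\le\eps)\le c\eps$ for all $\eps>0$. By Lemma~\ref{lem:pert} with
$p=1$,
\begin{equation}\label{eq:disc}
\E|g(V_1)-g(\sigma_0^2)|=O(h^{-2}\Delta^{1/4})=o(h^2).
\end{equation}
As for any kernel estimator, Taylor's formula and dominated convergence yield
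\begin{align*}
\E g(\sigma_0^2)&=\int w(u)f(x-hu)\,du
=f(x)+\tfrac12h^2f''(x)\int u^2w(u)\,du+o(h^2),\\
\E|g(\sigma_0^2)|&=\int|w(u)|f(x-hu)\,du=O(1).
\end{align*}
By \eqref{eq:disc} and stationarity, $\E T_1-f(x)$ therefore equals the
right-hand side of \eqref{eq:bias}, and
$\E g(V_j)^2\le L_g\E|g(V_1)|=O(1/h)$. Lemma~\ref{lem:mix}, with
$\tilde\alpha=\alpha$, $\theta=q$ and both $a$ and $m$ of order $1/h$, gives
\begin{equation}\label{eq:T1}
\Var T_1=O\Big(\frac1{nh^{1+q}\Delta}\Big).
\end{equation}

\noindent{\bf The noise term.} By \eqref{eq:exact} and Lemma~\ref{lem:kernel},
the summands of $T_2$ are, conditionally on $\sigma$, independent and centred,
with variances at most $L_G^2$. Hence
\begin{equation}\label{eq:T2}
\E T_2=0,\qquad\Var T_2\le\frac{L_G^2}{n}
=O\Big(\frac1n\,h^{2\rho}e^{\pi/h}\Big).
\end{equation}
For $b=0$ we have $T_3=0$, and the theorem is already proved.

\medskip
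\noindent{\bf The drift term.} By Cauchy--Schwarz,
$\E(X_j-M_j)^2\le\int_{I_j}\E b_t^2\,dt\le\beta\Delta$. By \eqref{eq:exact} and
Jensen's inequality,
\[
P(|M_j|\le\eps)\le\eps\,\E V_j^{-1/2}\le\eps\,\E\sigma_0^{-1},
\]
and $\E\sigma_0^{-1}=\int_0^\infty P(\sigma_0^2<u^{-2})\,du\le1+c$. So
Lemma~\ref{lem:pert} with $p=2$ gives
\begin{equation}\label{eq:T3}
\E T_3^2\le\max_{j\le n}\E\big(G(X_j)-G(M_j)\big)^2
=O\big(L_G^2h^{-2}(\beta\Delta)^{1/3}\big)=O(r_n).
\end{equation}
In particular $\E T_3=o(h^2)$, which completes the proof of (i). Since
$\Var f_{nh}(x)\le3\sum_i\Var T_i$, part (iii) follows from
\eqref{eq:T1}--\eqref{eq:T3}.

Finally, if $\int_0^\infty\alpha_*(t)^{1/4}dt<\infty$, apply Lemma~\ref{lem:mix}
to $T_3$, with $\tilde\alpha=\alpha_*$, $\theta=\frac14$, $a=2L_G$ and
$m=O(r_n)$. Then
\[
n\Delta\Var T_3=O\big(L_G^{1/2}r_n^{3/4}\big)
=O\big(h^{2\rho-3/2}n^{1/\gamma-\delta/4}\big)=o(1),
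\]
because $\gamma>4/\delta$. This proves the remaining case of (ii).
\hfill$\square$

\section{Technical lemmas}\label{sec:tech}

\subsection{Analytic properties}

The identity in Lemma~\ref{lem:kernel} is the basic property of deconvolution
kernels, see Stefanski and Carroll (1990). The bounds are variants of Lemmas 5.3
and 5.4 of ESZ. Like Brenner Miguel (2022), we use the exact modulus of
$\phi_k$.

\begin{proof}[\bf Proof of Lemma \ref{lem:kernel}]
By \eqref{eq:est} and Fourier inversion we have, for $y\ne0$,
\begin{equation}\label{eq:rep}
\begin{split}
G(y)&=\frac1{2\pi h}\int_{-1}^1\frac{\phi_w(s)}{\phi_k(s/h)}\,
e^{-isx/h}\,|y|^{2is/h}\,ds,\\
g(y)&=\frac1{2\pi h}\int_{-1}^1\phi_w(s)\,e^{-isx/h}\,|y|^{is/h}\,ds.
\end{split}
\end{equation}
Since $\E|\sqrt v\,Z|^{2is/h}=v^{is/h}\phi_k(s/h)$, the identity follows from
Fubini's theorem.

Define $L_G$ and $L_g$ by replacing the integrands in \eqref{eq:rep} by their
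moduli. Then $|F|\le L_F$ and $L_g=O(1/h)$. The reflection formula gives
$|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$, so $1/|\phi_k(t)|\le e^{\pi|t|/2}$ by
\eqref{eq:phik}. Condition W gives $|\phi_w(1-u)|\le Cu^\rho$ on $[0,1]$, for
some $C$. Substituting $u=1-|s|$, we get
\[
L_G\le\frac{C}{\pi h}\,e^{\pi/(2h)}\int_0^\infty u^\rho e^{-\pi u/(2h)}\,du
=O\big(h^\rho e^{\pi/(2h)}\big).
\]

If $|y'-y|\ge|y|/2$, the second inequality in \eqref{eq:lip} follows from
$|F|\le L_F$ and $h\le1$. Otherwise it follows from \eqref{eq:rep}, because for
$|t|\le2/h$
\[
\big||y'|^{it}-|y|^{it}\big|\le\frac2h\,\big|\log|y'|-\log|y|\big|
\le\frac4h\,\frac{|y'-y|}{|y|}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemmas \ref{lem:pert} and \ref{lem:mix}}

\begin{proof}[\bf Proof of Lemma \ref{lem:pert}]
Let $d=\E|U'-U|^p$; we may assume $0<d<\infty$. Separating the event
$\{|U|\le\eps\}$ from its complement, we find
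\[
\E\min\big(1,|U'-U|/|U|\big)^p\le c\eps+d\eps^{-p}.
\]
Take $\eps=d^{1/(p+1)}$ and use \eqref{eq:lip}.
\end{proof}

We quote one classical inequality, see Ibragimov and Linnik (1971), Theorem
17.2.1, or Doukhan (1994), Section 1.2.2. If real random variables $\xi$ and
$\eta$ are bounded in modulus by $a$, and measurable with respect to
$\sigma$-algebras $\mathcal A$ and $\mathcal B$ respectively, then
\begin{equation}\label{eq:ibr}
|\Cov(\xi,\eta)|\le4a^2\sup_{A\in\mathcal A,\,B\in\mathcal B}
|P(A\cap B)-P(A)P(B)|.
\end{equation}

\begin{proof}[\bf Proof of Lemma \ref{lem:mix}]
We always have $|\Cov(\xi_i,\xi_j)|\le\min(a^2,m)\le a^{2\theta}m^{1-\theta}$,
and we use this for $|i-j|\le1$. For $|i-j|=l+1\ge2$, a weighted geometric mean
of \eqref{eq:ibr} and the bound $m$ gives
\[
|\Cov(\xi_i,\xi_j)|\le4a^{2\theta}m^{1-\theta}\,\tilde\alpha(l\Delta)^\theta.
\]
Sum over $i$ and $j$, using
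$\sum_{l\ge1}\tilde\alpha(l\Delta)^\theta\le
\Delta^{-1}\int_0^\infty\tilde\alpha(t)^\theta\,dt$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:counter}}

This subsection plays no part in the proof of the theorem. Let $\psi$ be a
$C^\infty$ probability density supported in $[1,2]$, and choose $x$ with
$\psi'(e^x)\ne0$. Let $\sigma^2$ be piecewise constant, with an independent
value drawn from $\psi$ at time $0$ and at each jump of a unit rate Poisson
process. This is a stationary Markov process with transition kernel
$e^{-t}\delta_v(du)+(1-e^{-t})\psi(u)\,du$. Hence $\alpha(t)\le e^{-t}$ and
$\E|\sigma_t^2-\sigma_0^2|\le t$. The density $f(y)=e^y\psi(e^y)$ is smooth with
compact support, so Condition $\sigma$ holds for every $q\in(0,1)$.

Let $b_t=B\zeta$ for all $t$, where $B$ is uniform on $\{0,1\}$, $\zeta$ is
standard normal, both are drawn at time $0$, and $B,\zeta,\sigma,W$ are
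independent. Then $\E b_t^2=\frac12$. Given $B$ and $\sigma$, the variable
$X_j=\sqrt\Delta\,B\zeta+\sqrt{V_j}\,Z_j$ has law $N(0,V_j+B\Delta)$. By
Lemma~\ref{lem:kernel}, $\E(f_{nh}(x)\,|\,B=i)=\E g(V_1+i\Delta)$ for $i=0,1$.
Therefore
\begin{equation}\label{eq:lower}
\Var f_{nh}(x)\ge\Var\E(f_{nh}(x)\,|\,B)
=\tfrac14\big(\E g(V_1+\Delta)-\E g(V_1)\big)^2 .
\end{equation}
By \eqref{eq:rep}, $g''=O(h^{-3})$ uniformly on $[1,\infty)$. Since
$\E|V_1-\sigma_0^2|\le\Delta$, the mean value theorem gives
\[
\E g(V_1+\Delta)-\E g(V_1)=\Delta\,\E g'(\sigma_0^2)+O(h^{-3}\Delta^2).
\]
Integration by parts, the substitution $v=e^{x-hu}$ and dominated convergence
show that
\[
\E g'(\sigma_0^2)=-\int_1^2 g(v)\psi'(v)\,dv
=-\int w(u)\,e^{x-hu}\psi'(e^{x-hu})\,du\to-e^x\psi'(e^x).
\]
So \eqref{eq:lower} yields
$\liminf n^{2\delta}\Var f_{nh}(x)\ge\frac14e^{2x}\psi'(e^x)^2>0$. By
Remark~\ref{rem:orders}, the right-hand side of \eqref{eq:var} is
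$O(n^{\delta-1}(\log n)^{1+q})$, which is $o(n^{-2\delta})$ for
$\delta<\frac13$. \hfill$\square$

\section*{References}

\small

\begin{verse}

Brenner Miguel, S.\ (2022), Volatility density estimation by multiplicative
deconvolution, arXiv:2210.00054.

Comte, F.\ and Genon-Catalot, V.\ (2006), Penalized projection estimator for
volatility density, {\em Scand.\ J.\ Statist.} {\bf 33}, 875--893.

Doukhan, P.\ (1994), {\em Mixing: Properties and Examples}, Springer, New York.

Genon-Catalot, V., Jeantheau, T.\ and Lar\'edo, C.\ (2000), Stochastic
volatility models as hidden Markov models and statistical applications,
{\em Bernoulli} {\bf 6}, 1051--1079.

Ibragimov, I.A.\ and Linnik, Yu.V.\ (1971), {\em Independent and Stationary
Sequences of Random Variables}, Wolters-Noordhoff, Groningen.

Masry, E.\ (1983), Probability density estimation from sampled data,
{\em IEEE Trans.\ Inform.\ Theory} {\bf 29}, 696--709.

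Stefanski, L.A.\ and Carroll, R.J.\ (1990), Deconvoluting kernel density
estimators, {\em Statistics} {\bf 21}, 169--184.

Van Es, B.\ and Spreij, P.\ (2011), Estimation of a multivariate stochastic
volatility density by kernel deconvolution, {\em J.\ Multivariate Anal.}
{\bf 102}, 683--697.

Van Es, B., Spreij, P.\ and Van Zanten, H.\ (2003), Nonparametric volatility
density estimation, {\em Bernoulli} {\bf 9}, 451--465. Statement numbers refer
to arXiv:math/0107135.

Van Zanten, H.\ and Zareba, P.\ (2008), A note on wavelet density deconvolution
for weakly dependent data, {\em Stat.\ Inference Stoch.\ Process.} {\bf 11},
207--219.

\end{verse}

\end{document}
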